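\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\def\CC{{\mathbb{C}}}
\def\PP{{\mathbb{P}}}
\def\QQ{{\mathbb{Q}}}
\def\cO{{\mathcal{O}}}
\def\cL{{\mathcal{L}}}
\def\bL{{\mathbf{L}}}
\def\fm{{\mathfrak{m}}}
\def\tZ{{\widetilde{Z}}}
\def\ev{\mathrm{ev}}
\def\vir{\mathrm{vir}}
\def\van{\mathrm{van}}
\newcommand{\cor}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title[Localization and Verra fourfolds]{Virtual localization and birational geometry \\ of Verra fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Benedetti, Gu\'er\'e, Manivel and Perrin: a cubic or Gushel--Mukai fourfold birational to a Verra fourfold has the vanishing cohomology of a projective K3 surface, hence is not very general. We use neither the quantum cohomology of these fourfolds, nor the theory of atoms, nor Iritani's blow-up theorem. Instead we count simple eigenvalues of quantum multiplication on $H^{3,1}$. The behaviour of this count under a blow-up follows from virtual localization and the irreducibility of two quadratic polynomials.
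\end{abstract}

\maketitle

\section{Introduction}

Hodge atoms were introduced by Katzarkov, Kontsevich, Pantev and Yu \cite{kkpy}, who used them to prove that the very general cubic fourfold is irrational. They have since been applied to other Fano fourfolds with $h^{3,1}=1$. Among these are the Verra fourfolds, the smooth double covers of $\PP^2\times\PP^2$ branched along a divisor of bidegree $(2,2)$. The purpose of this note is to give a direct proof of the main result of \cite{bgmp}.

\begin{theorem}\label{main}
Let $X$ be a Verra fourfold, and let $Y$ be a smooth cubic or Gushel--Mukai fourfold.
\begin{enumerate}
\item If $Y$ is very general, then $X$ and $Y$ are not birational.
\item If $X$ and $Y$ are birational, then for some projective K3 surface $\Sigma$ the rational Hodge structures $H^4(Y,\QQ)_\van$ and $H^2(\Sigma,\QQ)(-1)$ are isomorphic. In particular $Y$ is not Hodge general.
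\end{enumerate}
\end{theorem}

\begin{remark}
Here $H^4(Y,\QQ)_\van$ is the orthogonal of the classes coming from $\PP^5$ or $G(2,5)$, and $Y$ is Hodge general when this space contains no nonzero Hodge class.
\end{remark}

We attach to a fourfold $Z$ an integer $n(Z)$, which counts the simple eigenvalues of quantum multiplication on $H^{3,1}(Z)$ belonging to a given Hodge structure. The main point is that blowing up a center $C$ changes $n(Z)$ only if $C$ is a surface with $p_g=1$. To see this, we use a $\CC^*$-fivefold whose fixed components are $Z$, $C$ and the blow-up $\tZ$. Once the equivariant parameter $\lambda$ is inverted, each eigenvalue belongs to one fixed component. But the polynomial whose roots we count is defined without inverting $\lambda$, and this forces it to have as many roots on $\tZ$ as on $Z\sqcup C$.

Apart from classical Hodge theory, we use weak factorization, the virtual localization formula, and the formal properties of twisted genus zero invariants. The only curve counts we need are the quantum cohomology of $\PP^1$ and the line through two points of $\PP^2$.

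\subsection*{Comparison to earlier work}
The proof in \cite{bgmp} computes the small quantum ring of $X$, and uses a monodromy theorem and the existence of rational Verra fourfolds. It also needs the quantum cohomology of $Y$ \cite{jg,bmp} and, through the formalism of \cite{kkpy,jg}, Iritani's decomposition theorem \cite{iritani,notes}. In \cite{bfgmp}, monodromy and Noether's formula replace the quantum computations for Hodge general fourfolds. That method yields statements like (1) but not (2), and still rests on Iritani's theorem.

The closest results to our blow-up formula are the integral ones of OpenAI \cite{openai} and Gu\'er\'e \cite{jg2}, which are stronger than what we need. The first is obtained from the degeneration formula by a recursion on five indices (see the account in \cite{jg2}), the second by refining Iritani's theorem. Gu\'er\'e mentions virtual localization as a third route and expects a similar complexity. What is new here is an invariant for which this route requires no recursion.

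The idea of combining quantum multiplication, Hodge structures and weak factorization is that of \cite{kkpy}. The fivefold is the master space of \cite{iritani}, and the fact that quantum multiplication is scalar on $H^{2,0}$ of a surface is also used in \cite{jg2}. The resummation in Proposition \ref{loc} is Givental's method \cite{givental}, as developed in \cite{brown,fanlee}.

\section{Verra fourfolds and K3 surfaces}

\subsection{Transcendental cohomology}
Varieties are complex, connected, smooth and projective. For a fourfold $M$ with $h^{3,1}=1$, let $T(M)$ be the smallest rational Hodge substructure of $H^4(M,\QQ)$ whose complexification contains $H^{3,1}$. For a surface $S$ with $p_g=1$, define $T(S)\subset H^2(S,\QQ)$ in the same way from $H^{2,0}$; it is a birational invariant of $S$. Since polarizable Hodge structures are semisimple, $T(M)$ and $T(S)$ are simple, and orthogonal to all Hodge classes.

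Verra, cubic and Gushel--Mukai fourfolds have $h^{2,0}=h^{4,0}=0$ and $h^{3,1}=1$. A Verra fourfold has $h^{1,1}=2$, $h^{2,2}=22$ and no odd cohomology \cite{ikkr}. For a cubic or Gushel--Mukai fourfold $Y$, the space $H^4(Y,\QQ)_\van$ has dimension $22$, and a very general $Y$ is Hodge general \cite{hassett,dim}.

\subsection{Associated K3 surfaces}
The following lemma is a rational version of results of Morrison \cite{morrison} for surfaces and of Laszlo \cite{laszlo} for general Verra fourfolds.

\begin{lemma}\label{k3}
Let $U$ be either $T(S)$ for a surface $S$ with $p_g=1$, or $T(X)(1)$ for a Verra fourfold $X$. Then $U\simeq T(\Sigma)$ for some projective K3 surface $\Sigma$.
\end{lemma}

\begin{proof}
A unimodular lattice of signature $(r,s)$ is isometric over $\QQ$ to $I_{r,s}=\langle 1\rangle^r\oplus\langle -1\rangle^s$. Indeed, add $I_{1,1}$, then use the classification of odd indefinite unimodular lattices and Witt cancellation \cite{serre}. In particular the rational K3 lattice is $I_{3,19}$. We first embed $U$ isometrically in $I_{3,19}$, orthogonally to a vector of positive square.

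We may assume $S$ minimal, so that $K_S^2\ge 0$. Noether's formula gives $b_2=22-8h^{1,0}-K_S^2\le 22$. Hence $H^2(S,\QQ)\simeq I_{3,b_2-3}$ embeds in $I_{3,19}$, and $T(S)$ is orthogonal to an ample class.

For $X$, the Hodge index theorem gives $H^4(X,\QQ)\simeq I_{21,3}$. If $h_1,h_2$ are the two hyperplane classes, then $h_1^2,h_2^2,h_1h_2$ span a copy of $I_{1,1}\oplus\langle 2\rangle$. Since $I_{2,0}\simeq\langle 2\rangle^2$, its orthogonal, which contains $T(X)$, is $I_{18,2}\oplus\langle 2\rangle$. After a change of sign this becomes $I_{2,18}\oplus\langle -2\rangle$, which is the orthogonal of a vector of square $2$ in $I_{2,18}\oplus I_{1,1}$.

In both cases a generator $\omega$ of $U^{2,0}$ satisfies $\omega^2=0$ and $\omega\bar\omega>0$. By the surjectivity of the period map \cite[Chapter 7]{huybrechts}, $\omega$ is the period of a K3 surface $\Sigma$. It is projective since it carries a rational $(1,1)$-class of positive square, and $T(\Sigma)=U$ since $U$ is simple.
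\end{proof}

\section{Simple eigenvalues of the quantum product}

We now fix a simple rational Hodge structure $T$ of weight four with $T^{3,1}\neq0$. We write $H(M)$ for the even cohomology of $M$ with complex coefficients, and consider three subspaces:
\begin{itemize}
\item $A(M)$, the span of the Hodge classes;
\item $V(M)=\bigoplus_{p-q=2}H^{p,q}(M)$;
\item $V_T(M)$, the intersection of $V(M)$ with the span of all Hodge substructures isomorphic to a Tate twist of $T$.
\end{itemize}
The Poincar\'e pairing puts $V$ and $V_T$ in duality with their conjugates $\overline V$ and $\overline V_T$. A \emph{Hodge map} is a linear combination of morphisms of rational Hodge structures, with Tate twists allowed and with coefficients in the base ring at hand. Hodge maps preserve these five subspaces, and invertible ones induce isomorphisms on each of them.

\subsection{Twisted quantum products}
A vector bundle $N$ on $M$ defines a virtual bundle $R\Gamma(N)$ on the moduli spaces of genus zero stable maps, with fibre $H^0(f^*N)-H^1(f^*N)$ at $f$. A \emph{twist} $\mathbf c$ is a product of invertible multiplicative characteristic classes of such virtual bundles. For $t,x_i\in H(M)[[z]]$, set
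$$\cor{x_1,\dots,x_k}_t=\sum_{\beta,n}\frac{q^\beta}{n!}\int_{[\overline{M}_{0,k+n}(M,\beta)]^\vir}\mathbf c\;\prod_{i\le k}\ev_i^*x_i(\psi_i)\prod_{i>k}\ev_i^*t(\psi_i),$$
where $q^\beta$ only records the numerical class of $\beta$. The twisted pairing is $(x,x')=\int_M\mathbf c\,xx'$, where $M=\overline M_{0,3}(M,0)$. Let $(\phi_i)$, $(\phi^i)$ be dual bases for it. For $\theta\in H(M)$, the quantum product is defined by $(a\star_\theta x,x')=\cor{a,x,x'}_\theta$.

Twisted invariants satisfy the unit and divisor axioms, and the topological recursion relation
\begin{equation}\label{trr}
\cor{\alpha z^{k+1},x,x'}_t=\sum_i\cor{\alpha z^k,\phi_i}_t\,\cor{\phi^i,x,x'}_t ,
\end{equation}
also in the equivariant setting \cite{cg,givental2}. As virtual classes are algebraic, $a\star_\theta$ is a Hodge map when $a$ and $\theta$ lie in $A(M)$.

The next lemma, which goes back to \cite{dw}, removes descendants. We work over a complete local ring whose maximal ideal $\fm$ contains the $q^\beta$ for $\beta\ne0$.

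\begin{lemma}\label{desc}
Let $t(z)$ have coefficients in $A(M)\otimes\fm$. There exist $\tau\in A(M)\otimes\fm$ and Hodge maps $\rho,\rho'\colon H(M)[[z]]\to H(M)$, congruent modulo $\fm$ to evaluation at $z=0$, such that
$$\cor{a,x,x'}_t=(\rho' a\star_\tau\rho x,\rho x')\qquad\text{for all } a,x,x'\in H(M)[[z]].$$
If $t$ is independent of $z$ modulo the Novikov variables, then $\tau\equiv t$ modulo these variables.
\end{lemma}

\begin{proof}
Set $\rho(\alpha)=\alpha$ and $\rho(\alpha z^{k+1})=\sum_i\cor{\alpha z^k,\phi_i}_t\phi^i$, and let
$$\tau(t)=\sum_i\cor{1,\phi_i}_t\phi^i,\qquad \rho'a=\partial_a\tau=\sum_i\cor{a,1,\phi_i}_t\phi^i.$$
The congruences modulo $\fm$ are clear, and the unit axiom gives $\tau(t)=t$ when $t$ is independent of $z$. By \eqref{trr} we may replace $x,x'$ by $\rho x,\rho x'$, so assume that $x,x'\in H(M)$.

Treat $t=\sum t_kz^k$ as a variable, and let $\Phi(t)=\cor{x,x'}_t-\cor{x,x'}_{\tau(t)}$. This series vanishes when $t_1=t_2=\dots=0$. By \eqref{trr}, the vector fields $\partial_{\alpha z^{k+1}}-\partial_{\rho(\alpha z^{k+1})}$ kill $\cor{x,x'}_t$ and $\tau(t)$, hence $\Phi$. So the derivatives of $\Phi$ in $t_1,t_2,\dots$ are combinations of its derivatives in $t_0$, and $\Phi=0$ by induction on the order of vanishing in $t_1,t_2,\dots$. The lemma is the equality $\partial_a\Phi=0$.
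\end{proof}

\subsection{The invariant}
Let $a=(a_0,\dots,a_N)$ be coordinates on $A(M)$ in a homogeneous basis starting with $1$. Consider the forms
$$\Delta_M(a)=\det\big(a\star_\theta|_{V(M)}\big),\qquad \Delta_{M,T}(a)=\det\big(a\star_\theta|_{V_T(M)}\big).$$
They are monic in $a_0$, and the second divides the first. Their \emph{simple part} $P_M$ is the product of the monic irreducible factors of $\Delta_{M,T}$ whose square does not divide $\Delta_M$. Factors are taken over the fraction field of the base ring $R$, which is a domain containing $\QQ$.

\begin{lemma}\label{simple}
The simple part is unchanged by field extensions, and commutes up to a scalar with invertible linear changes of variables. If $R$ is integrally closed, then $P_M\in R[a]$, and the degree of the simple part cannot increase under a specialization of $R$ to another domain.
\end{lemma}

\begin{proof}
In characteristic zero, distinct irreducible polynomials stay squarefree and coprime over any extension. If $R$ is integrally closed, monic factors of $\Delta_M$ lie in $R[a]$, so they can be specialized. A factor whose square divides $\Delta_M$ keeps this property, so the new simple part divides the specialization of $P_M$.
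\end{proof}

Let $Z$ be a fourfold with $h^{2,0}=0$, so that $V(Z)=H^{3,1}(Z)$. For a finite list $\bL=(L_1,\dots,L_m)$ of line bundles on $Z$, we use the twist
\begin{equation}\label{twist}
\mathbf c=\prod_{i=1}^m c_{\epsilon_i}\big(R\Gamma(L_i)\big)^{-1},\qquad\text{where } c_\epsilon=\sum_k\epsilon^kc_k ,
\end{equation}
and we let $\theta$ be the general element of $A(Z)$. The base ring $\Lambda_Z$ consists of the formal series in the effective $q^\beta$ and the coordinates of $\theta$, with coefficients in $\CC[\epsilon_1,\dots,\epsilon_m]$. A basis $(\omega_i)$ of $\mathrm{NS}(Z)_\QQ$ made of integral nef classes embeds $\Lambda_Z$ into the integrally closed domain $\CC[\epsilon][[q_1,q_2,\dots,\theta]]$, by $q^\beta\mapsto\prod q_i^{\omega_i\cdot\beta}$. We define
$$n(Z;\bL)=\deg P_Z,\qquad n(Z)=\max_{\bL}\,n(Z;\bL).$$
Taking the maximum will spare us any comparison between twisted and untwisted invariants. Clearly
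\begin{equation}\label{bound}
n(Z)\le\dim V_T(Z),\qquad\text{with equality if } h^{3,1}(Z)=1.
\end{equation}
Setting $\epsilon_{m+1}=0$ in Lemma \ref{simple}, we get for any further line bundle $L$ that
\begin{equation}\label{mono}
n(Z;\bL)\le n(Z;\bL,L).
\end{equation}

\section{The blow-up formula}

Let $Z$ be a fourfold with $h^{2,0}=0$, and let $\tZ$ be its blow-up along a smooth connected center $C$ of dimension at most two, with exceptional divisor $E$. Set $\delta(C)=1$ if $C$ is a surface with $p_g=1$ and $T(C)(-1)\simeq T$, and $\delta(C)=0$ otherwise.

\begin{theorem}\label{blowup}
We have $n(\tZ)=n(Z)+\delta(C)$.
\end{theorem}

\subsection{The master space}
Let $W$ be the blow-up of $Z\times\PP^1$ along $C\times\{0\}$, with projection $p\colon W\to Z$ and exceptional divisor $j\colon D\hookrightarrow W$. Let $\CC^*$ act on $\PP^1$ with tangent weight $\lambda$ at $0$. The fixed components of $W$ are $Z=Z\times\{\infty\}$, the proper transform $\tZ$ of $Z\times\{0\}$, and a section of $D\to C$, which we identify with $C$. The equivariant class $b=[\tZ]$ satisfies
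\begin{equation}\label{restr}
b|_{\tZ}=\lambda-[E],\qquad b|_Z=0,\qquad b|_C=0.
\end{equation}
For $\gamma\in H(C)$, write $j_*\gamma$ for the push-forward of its pull-back to $D$. The cohomology of $W$ is the direct sum of $p^*H(Z)$, $b\,p^*H(Z)$ and the $b^ij_*H(C)$ for $0\le i<\mathrm{codim}_ZC$. Reading these classes equivariantly, we identify the equivariant cohomology with $H(W)[\lambda]$. The restrictions to the fixed components are then Hodge maps.

Let $\widetilde\bL$ be any list of line bundles on $\tZ$. It is the restriction of a list of equivariant bundles $\cL_i=p^*L_i\otimes\cO(m_iD)$, whose restriction to $Z$ is $\bL=(L_i)$. The $\cL_i$ have weight zero along $\tZ$ and $Z$. We consider the equivariant quantum product of $W$ at the general $\theta\in A(W)$, with the twist \eqref{twist} defined by the $\cL_i$.

For the Novikov variables we use the following nef basis: the pull-backs of an ample basis $(\omega_i)$ of $Z$, the class $h=[Z\times\{\infty\}]$, and $b+kp^*\omega_1$ for $k\gg0$. The last class is nef because $\mathcal I_C\otimes\omega_1^{k}$ is globally generated. We call the last two variables $q_h$ and $q_b$. Equivariant integrals over proper spaces are polynomial in $\lambda$, so the product is defined over the integrally closed domain
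$$\Lambda=\CC[\lambda][[\epsilon,q,\theta]].$$
By the localization formula, $a\star_\theta$ is again a Hodge map. Lemma \ref{simple} therefore gives a monic factor $P_W(\xi-b)\in\Lambda[\xi]$ of $\Delta_W(\xi-b)$, the characteristic polynomial of $b\star_\theta$ on $V(W)$. We shall compute in two ways its \emph{classical limit}, by which we mean its value at $\epsilon=q=\theta=0$.

\subsection{Localization}

\begin{prop}\label{loc}
The classical limit of $P_W(\xi-b)$ is
$$(\xi-\lambda)^{n(\tZ;\,\widetilde\bL,\,\cO(-E))}\;\xi^{\,n(Z;\bL)+\delta(C)}.$$
\end{prop}

\begin{proof}
We extend scalars to the local ring $\Lambda'=\CC(\lambda)[[\epsilon,q,\theta]]$, with maximal ideal $\fm$. Each fixed component $F$, with normal bundle $N_F$, is given the twist $\mathbf c/e(R\Gamma(N_F))$, where $e$ is the equivariant Euler class.

\smallskip\noindent\emph{Step 1: splitting the product.}
By \cite{gp}, $\cor{a,x,x'}^W_\theta$ is a sum of integrals over the virtual classes of the fixed loci of the moduli spaces, the integrand being divided by the Euler class of the virtual normal bundle.

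Consider a fixed stable map. Exactly one component of its source survives when we forget the map and all but the three distinguished markings, and stabilize. This component has at least three special points, so it is sent to some $F$: a component that is not sent to the fixed locus covers an orbit closure, and has at most two special points. Call \emph{core} the largest connected subcurve that contains this component and is sent to $F$. Call \emph{tails} the connected components of the closure of the rest. A tail has nonzero degree and carries at most one distinguished marking. Its tangent line at the attaching point $\bullet$ has nonzero weight, so that this node persists in the fixed locus. Conversely, every such configuration is a fixed stable map.

The fixed loci are thus, up to permuting tails, fibre products over $F$ of a space of stable maps to $F$ and of spaces $\Gamma$ of tails. By the normalization sequence, the core contributes its virtual class and the twist of $F$. A space $\Gamma$ of tails, of degree $\beta$ and with $n$ further markings, contributes at its node the insertion
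$$\frac{q^\beta}{n!}\;e(N_F)\prod_ic_{\epsilon_i}(\cL_i|_F)\cdot\ev_{\bullet*}\left(\frac{\mathbf c\,\prod_{k=1}^n\ev_k^*\theta}{e(N^\vir_\Gamma)\,(-\psi_\bullet-z)}\cap[\Gamma]^\vir\right).$$
Here $z$ stands for the $\psi$-class of the core. Since $\psi_\bullet$ has nonzero weight, this is a power series in $z$. Let $t_F(z)$ be the sum of $\theta|_F$ and of all these insertions. Let $x_F(z)$ be the sum of $x|_F$ and of the similar insertions with one more marking carrying $x$. The localization formula then reads
$$\cor{a,x,x'}^W_\theta=\sum_F\cor{a_F,x_F,x'_F}^F_{t_F}.$$
The insertions are built from algebraic classes, so $t_F$ has coefficients in $A(F)\otimes\fm$ and $x\mapsto x_F$ is a Hodge map. Moreover $t_F\equiv\theta|_F$ and $x_F\equiv x|_F$ modulo $q$. By Lemma \ref{desc},
\begin{equation}\label{split}
(a\star_\theta x,x')_W=\sum_F\,(r'_Fa\star_{\tau_F}r_Fx,\;r_Fx')_F ,
\end{equation}
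where $\tau_F\equiv\theta|_F$ modulo $q$, and $r_F,r'_F$ are Hodge maps congruent modulo $\fm$ to restriction to $F$.

\smallskip\noindent\emph{Step 2: splitting the simple part.}
Restriction to the fixed locus is an isomorphism over $\CC(\lambda)$. Hence $(r_F)_F$ and $(r'_F)_F$ are invertible over $\Lambda'$, and $\theta\mapsto(\tau_F)_F$ is a formal change of coordinates. Take the determinants of the bilinear form \eqref{split} on $V\times\overline V$ and on $V_T\times\overline V_T$. Up to units of $\Lambda'$, we get
$$\Delta_W(a)=\prod_F\Delta_F(r'_Fa),\qquad\Delta_{W,T}(a)=\prod_F\Delta_{F,T}(r'_Fa),$$
where the forms of $F$ are taken at $\tau_F$. Different $F$ involve independent sets of variables, so Lemma \ref{simple} gives $P_W(a)=u\prod_FP_F(r'_Fa)$ for a scalar $u$, with $P_F$ defined over $\Lambda'$. Setting $a=1$ shows that $u\in1+\fm$.

Modulo $\fm$ the product of $F$ is the cup product. As $V(F)$ sits in a single degree, $\Delta_F$ reduces to a power of $a_0$, and so does $P_F$. By \eqref{restr}, the classical limit of $P_W(\xi-b)$ is therefore $(\xi-\lambda)^{\deg P_{\tZ}}\,\xi^{\deg P_Z+\deg P_C}$.

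\smallskip\noindent\emph{Step 3: the three degrees.}
For $F=Z$ the normal bundle is trivial. It multiplies the correlators and the pairing by $-1/\lambda$, and leaves the product of $(Z;\bL)$ unchanged. For $F=\tZ$ we have
$$e(R\Gamma(N_F))=\lambda^{1-E\cdot\beta}\,c_{1/\lambda}\big(R\Gamma(\cO(-E))\big).$$
So we get the product of $(\tZ;\widetilde\bL,\cO(-E))$, with $\epsilon_{m+1}$ replaced by $1/\lambda$ and $q^\beta$ by $\lambda^{E\cdot\beta}q^\beta$. In both cases the resulting map $\Lambda_F\to\Lambda'$ is injective. Indeed, $\mathrm{Pic}(W)\to\mathrm{Pic}(F)$ is onto, so distinct numerical classes on $F$ stay distinct on $W$, and the coordinates of $\tau_F$ are part of a system of formal coordinates. By Lemma \ref{simple}, $\deg P_Z=n(Z;\bL)$ and $\deg P_{\tZ}=n(\tZ;\widetilde\bL,\cO(-E))$.

If $C$ is a point or a curve, then $V(C)=0$. If $C$ is a surface, a class $x\in V(C)=H^{2,0}(C)$ has degree zero on every curve. The divisor axiom then gives $a\star_{\tau_C}x=a\cup x=a_0x$. Thus $\Delta_C=a_0^{p_g}$ and $\Delta_{C,T}=a_0^{\dim V_T(C)}$, so that $\deg P_C=\delta(C)$.
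\end{proof}

\subsection{Curves in the fibres}

\begin{prop}\label{pairs}
The classical limit of any monic factor of $\Delta_W(\xi-b)$ in $\Lambda[\xi]$ is a power of $\xi(\xi-\lambda)$.
\end{prop}

\begin{proof}
Specialize to $R=\CC[\lambda][[q_h,q_b]]$ by setting $\epsilon$, $\theta$ and the other Novikov variables to zero. Only curves contracted by $p$ remain. It suffices to show that $\Delta_W(\xi-b)$ becomes a product of irreducible monic quadratics with classical limit $\xi(\xi-\lambda)$.

We have $V(W)=V'\oplus V''$, where $V'$ is spanned by the classes $x$ and $bx$ for $x\in p^*H^{3,1}(Z)$, and $V''$ by the classes $x$ and $bx$ for $x\in j_*H^{2,0}(C)$. On a curve contracted by $p$, a class pulled back from $Z$ can be moved from one marking to another. Since $H^{3,1}(Z)$ and $H^{1,3}(Z)$ restrict to zero on $C$, the pairing and the operator $b\star$ are block diagonal for this decomposition.

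Let $\sigma\in H^{3,1}(Z)$ and $\sigma'\in H^{1,3}(Z)$. Their product is a multiple of the class of a point outside $C$, near which $W$ is a product. So $\cor{b,b^ip^*\sigma,b^kp^*\sigma'}$ is $\int_Z\sigma\sigma'$ times the corresponding equivariant correlator of $\PP^1$. Hence $b\star$ acts on $V'$ as a sum of copies of quantum multiplication by $[0]$ on $\PP^1$, whose characteristic polynomial is
$$\chi'=\xi(\xi-\lambda)-q_hq_b.$$

Suppose now that $C$ is a surface with $p_g>0$, since otherwise $V''=0$. Let $\omega\in H^{2,0}(C)$ and $\omega'\in H^{0,2}(C)$. The correlator $\cor{b,b^ij_*\omega,b^kj_*\omega'}$ is computed by refined intersection on the locus where the last two markings lie in $D$. There they have the same image in $C$, so the correlator is $\int_C\omega\omega'$ times a factor independent of $\omega$ and $\omega'$. Hence $b\star$ acts on $V''$ as a sum of copies of one $2\times2$ matrix. Let $\chi''$ be its characteristic polynomial. By \eqref{restr}, cup product with $b(b-\lambda)$ kills $V(W)$, so the classical limit of $\chi''$ is $\xi(\xi-\lambda)$.

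We compute $\chi''$ at $\lambda=q_h=0$. The remaining curve classes are the multiples $d\ell$ of a line in a fibre $\PP^2$ of $D\to C$, and the virtual dimension with three markings is $5+2d$. The insertions have total codimension at most $7$, so the only quantum correction has $d=i=k=1$. These lines are unobstructed, and $b\,j_*\omega$ restricts on $D$ to $-\zeta^2\omega$, where $\zeta=b|_D$ is the relative hyperplane class. One line passes through two points of $\PP^2$, so the correction is $q_b\int_C\omega\omega'$. On the other hand $(j_*\omega,b\,j_*\omega')=-\int_C\omega\omega'$. For $x=j_*\omega$ this gives $b\star x=bx$ and $b\star bx=-q_bx$, that is,
$$\chi''|_{\lambda=q_h=0}=\xi^2+q_b.$$

Neither $q_hq_b$ nor $-q_b$ is a square in $\CC[[q_h,q_b]]$, so $\chi'$ and $\chi''$ have no root in $R$. As $R$ is integrally closed, they are irreducible over its fraction field.
\end{proof}

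\begin{proof}[Proof of Theorem \ref{blowup}]
By Proposition \ref{pairs}, the two exponents in Proposition \ref{loc} agree:
$$n(\tZ;\widetilde\bL,\cO(-E))=n(Z;\bL)+\delta(C).$$
Take the maximum over all $\widetilde\bL$. The left side gives $n(\tZ)$ by \eqref{mono}. Every list $\bL$ occurs, so the right side gives $n(Z)+\delta(C)$.
\end{proof}

\section{Comparison with cubics and Gushel--Mukai fourfolds}

\begin{theorem}\label{general}
Let $Y$ be a fourfold with $h^{2,0}=0$ and $h^{3,1}=1$, birational to a fourfold $X$. Then $T(Y)$ is isomorphic either to a Hodge substructure of $H^4(X,\QQ)$, or to $T(\Sigma)(-1)$ for a projective K3 surface $\Sigma$.
\end{theorem}

\begin{proof}
Take $T=T(Y)$, so that $n(Y)=1$ by \eqref{bound}. By weak factorization \cite{akmw}, $X$ and $Y$ are joined by a chain of blow-ups and blow-downs of smooth projective fourfolds, with smooth connected centers $C_i$. All these fourfolds have $h^{2,0}=0$, so Theorem \ref{blowup} gives
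$$1=n(X)+\sum_i\pm\,\delta(C_i).$$
If $n(X)\neq0$, then $V_T(X)\ne0$ and $T$ embeds in $H^4(X,\QQ)$. Otherwise some $C_i$ is a surface with $p_g=1$ and $T(C_i)(-1)\simeq T$, and Lemma \ref{k3} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $Y$ is birational to the Verra fourfold $X$. The only simple substructure of $H^4(X,\QQ)$ with a nonzero $(3,1)$-part is $T(X)$. So in both cases of Theorem \ref{general}, using Lemma \ref{k3} in the first, we have $T(Y)\simeq T(\Sigma)(-1)$ for a projective K3 surface $\Sigma$. The Hodge structures $H^4(Y,\QQ)_\van$ and $H^2(\Sigma,\QQ)(-1)$ both have dimension $22$, and each is the sum of $T(Y)$ and of copies of $\QQ(-2)$. They are therefore isomorphic. An ample class of $\Sigma$ gives a nonzero Hodge class in $H^4(Y,\QQ)_\van$, which completes the proof of (2). A very general $Y$ has no such class, and (1) follows.
\end{proof}

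\begin{remark}
For $X=\PP^4$, the same argument recovers the irrationality of very general cubic and Gushel--Mukai fourfolds, and the rational Hodge-theoretic conclusions of \cite{jg,bmp}. It does not give the integral refinements of \cite{openai,jg2}.
\end{remark}

\end{document}
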